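# Sharp lifespans for one-dimensional Klein–Gordon equations with weakly decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional Klein–Gordon equations with a general quadratic nonlinearity, which may be quasilinear or fully nonlinear. For data of size $\varepsilon$ in a Sobolev space with weight $\langle x\rangle^\alpha$, we prove that the lifespan is at least $c\varepsilon^{-4/(1-2\alpha)}$ if $0\le\alpha<1/2$, and at least $e^{c/\varepsilon}$ if $\alpha=1/2$. We also construct blow-up solutions showing that these bounds are optimal up to the value of $c$.

## 1. Introduction

Let $L=\partial_t^2-\partial_x^2+1$ and $\mathcal Du=(u,u_t,u_x,u_{tx},u_{xx})$. We study real solutions of
$$Lu=F(\mathcal Du),\qquad (u,u_t)|_{t=0}=f,\qquad x\in\mathbb R,\tag{1.1}$$
where $F$ is smooth, $F(0)=0$ and $F'(0)=0$. Put
$$\mathcal H^n=H^{n+1}\times H^n,\qquad \|v(t)\|_n=\|(v,v_t)(t)\|_{\mathcal H^n},\qquad \Lambda=(1-\partial_x^2)^{1/2}.$$

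### Known results

- **Localized data.** Moriyama, Tonegawa and Tsutsumi [MTT] proved the lifespan $e^{c/\varepsilon^2}$ for semilinear equations. Yordanov's example $F=u_t^2u_x$ shows that this is optimal; see [H, Prop. 7.8.8] and [KT]. Global results under a null condition are in [D01, St].
- **No weight.** The best lower bound is $c\varepsilon^{-4}$. It is due to Hou and Yin [HY] and, at lower regularity, to Huang, Ifrim and Tataru [HIT], following Delort [D97].
- **Weak weights.** Hou, Tao and Yin [HTY] treat semilinear $F$ and data that are small in $\mathcal H^{27}$ and in a weighted space $Z_\alpha$, recalled below. They obtain the lifespan $c\varepsilon^{-2/(1-2\alpha)}$ for $0<\alpha<1/2$, and $e^{c/\varepsilon^2}$ for $\alpha=1/2$. For the plain weight $\langle x\rangle^{1/2}$ they obtain $\varepsilon^{-M}$ for every $M$. They leave optimality for $\alpha<1/2$ open.

To my knowledge these are the best previous bounds.

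### Main results

Fix integers $s\ge12$ and $N\ge s+12$. Let $T_*(f)$ be the forward lifespan in $\mathcal H^N$. Define
$$\omega_0(f)=\|f\|_{\mathcal H^N},\qquad \omega_i(f)=\|f\|_{\mathcal H^s(\{|x|>2^{i-1}\})}\quad(i\ge1),\qquad M_j=\sum_{i=0}^j2^{i/2}\omega_i .$$

**Theorem 1.** *There are $c,C>0$ with the following property. If $f\in\mathcal H^N$, $J\ge1$ and $\sum_{j=0}^JM_j^2\le c$, then $T_*(f)>4^J$. Moreover, for $0\le t\le4^J$,*
$$\|u(t)\|_N\le C\omega_0,\qquad \|\mathcal Du(t)\|_{W^{6,\infty}}\le C2^{-j/2}M_j\quad\text{when }2^j\le1+t<2^{j+1}.\tag{1.2}$$

Let $0<\alpha\le\frac12$ and $1\le q\le\infty$, or let $(\alpha,q)=(0,\infty)$. Set
$$\|f\|_{\alpha,q}=\big\|(2^{i\alpha}\omega_i(f))_{i\ge0}\big\|_{\ell^q},\qquad T_{\alpha,q}(\varepsilon)=\inf\{T_*(f):\|f\|_{\alpha,q}\le\varepsilon\}.$$
Then $\|f\|_{0,\infty}=\|f\|_{\mathcal H^N}$. For $\alpha>0$ we have $\|f\|_{\alpha,2}\approx\|f\|_{\mathcal H^N}+\|\langle x\rangle^\alpha f\|_{\mathcal H^s}$.

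**Theorem 2.** *Let $\varepsilon$ be sufficiently small.*

*(a) For every $F$,*
$$T_{\alpha,q}(\varepsilon)\ge c\,\varepsilon^{-\frac4{1-2\alpha}}\quad(\alpha<\tfrac12),\qquad T_{1/2,q}(\varepsilon)\ge\exp\big(c\,\varepsilon^{-\frac2{3-2/q}}\big).$$
*On these time intervals $\|\mathcal Du(t)\|_{W^{6,\infty}}\le C\varepsilon(1+t)^{-\alpha}$, with an additional factor $\log^{1-1/q}(2+t)$ when $\alpha=\frac12$.*

*(b) For $F=u_t^2u_x$,*
$$T_{\alpha,q}(\varepsilon)\le C\varepsilon^{-\frac4{1-2\alpha}}\quad(\alpha<\tfrac12),\qquad T_{1/2,q}(\varepsilon)\le\exp\big(C\varepsilon^{-\frac2{3-2/q}}\big).$$

The constants depend only on $F,s,N,\alpha,q$. The data in (b) are smooth and compactly supported, and their shape depends on $\varepsilon$. Since $s$ and $N$ may be arbitrarily large, more regularity does not improve the exponents.

**Comparison with [HTY].** Their hypothesis is that $f=(f_0,f_1)$ is small in $\mathcal H^N$, $N\ge27$, and that $\Lambda f_0$ and $f_1$ are small in
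$$\|g\|_{Z_\alpha}=\sum_{j,k}2^{j\alpha+12k}\|\psi_jg_k\|_{L^2}.$$
Here $\psi_j$ is a dyadic partition of unity in $x$, and $g_k$ are the Littlewood–Paley pieces of $g$.

These norms control $\|f\|_{\alpha,1}$ with $s=12$. Indeed, translation by $y$ increases $\sum_j2^{j\alpha}\|\psi_jg\|_{L^2}$ by a factor $O(\langle y\rangle)$. On $g_k$, the operators $\partial_x^r$ ($r\le12$) and $\partial_x^r\Lambda^{-1}$ ($r\le13$) act by kernels of norm $O(2^{12k})$ in $L^1(\langle y\rangle dy)$.

Thus Theorem 2(a) contains their main theorem. The improvements are as follows.

| Data | Previous lower bound | Sharp lifespan |
|---|---|---|
| $Z_\alpha$, $0<\alpha<\frac12$ | $\max(\varepsilon^{-4},\varepsilon^{-2/(1-2\alpha)})$ | $\varepsilon^{-4/(1-2\alpha)}$ |
| weight $\langle x\rangle^{1/2}$ | $\varepsilon^{-M}$ for every $M$ | $e^{c/\varepsilon}$ |
| no weight | $\varepsilon^{-4}$ | $\varepsilon^{-4}$ (the upper bound is new) |
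| $Z_{1/2}$ | $e^{c/\varepsilon^2}$, semilinear $F$ | $e^{c/\varepsilon^2}$, now for all $F$ |

### Method

We compare $u$ with the solutions $u^i$ whose data are cut off to $|x|\lesssim2^i$. This is a spatial analogue of the Bona–Smith argument [BS]. At times $t\approx4^j$, we estimate $u^j$ with Klainerman's vector field [Kl]
$$Z=t\partial_x+x\partial_t,$$
and we estimate $u-u^j$ with a Strichartz inequality.

The required energy estimates use normal forms [Sh] and modified energies [HITW]. Such estimates for quasilinear equations, and for their linearizations in $\mathcal H^0$, appear in [HIT]. We need linearized estimates with more derivatives than we control in $L^2_tL^\infty_x$, and obtain them from a bilinear estimate.

For blow-up we use an approximate solution of the type considered by Delort [D99]. We solve backward from a flat ODE blow-up profile, an idea taken from [CMZ, CHM], and finish with Yordanov's identity.

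## 2. Tools

We use the following standard facts.

**Local theory** [Ka, H]. Sufficiently small data in $\mathcal H^N$ give a unique solution on $[-1,1]$, depending continuously on the data. Smoothness and compact support persist, and the speed of propagation is finite. This applies to (1.1) because $\mathcal Du$ solves a symmetrizable quasilinear hyperbolic system.

**Dispersion.** Let $g_k$, $k\ge0$, denote inhomogeneous Littlewood–Paley pieces. Then [HTY, Lemma 2.1]
$$\|e^{\pm it\Lambda}g_k\|_{L^\infty}\lesssim2^{3k/2}|t|^{-1/2}\|g_k\|_{L^1}.\tag{2.1}$$
The $TT^*$ argument gives an $L^4_tL^\infty_x$ bound with loss $2^{3k/4}$. By Duhamel's formula, on any time interval and for $r\ge1$,
$$\|(v,v_t,v_x)\|_{L^4W^{r-1,\infty}}\lesssim\|v\|_{X^r}:=\sup_t\|v(t)\|_r+\|Lv\|_{L^1H^r}.\tag{2.2}$$

**Bilinear estimate.** For $k_1\ge k+5$ and any choice of the two signs,
$$\|e^{\pm it\Lambda}g_{k_1}\cdot e^{\pm it\Lambda}h_k\|_{L^2(\mathbb R^2)}\lesssim2^k\|g_{k_1}\|_{L^2}\|h_k\|_{L^2}.\tag{2.3}$$
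This follows from Plancherel's theorem and the change of variables $(\xi,\eta)\mapsto(\xi+\eta,\pm\langle\xi\rangle\pm\langle\eta\rangle)$. The map is injective for each sign of $\xi$, and its Jacobian is at least $\frac12(\langle\eta\rangle^{-2}-\langle\xi\rangle^{-2})\gtrsim2^{-2k}$.

**Moser's inequality.** If $\sum a_j\le r$, then
$$\Big\|\prod_j\partial_x^{a_j}g^{(j)}\Big\|_{L^2}\lesssim\sum_j\|g^{(j)}\|_{H^r}\prod_{i\ne j}\|g^{(i)}\|_{L^\infty}.\tag{2.4}$$

### The normal form operator

Let $K$ be the bilinear multiplier with symbol $(3+4\xi^2+4\xi\eta+4\eta^2)^{-1}$:
$$K(a,g)(x)=\iint \mathsf k(y,z)\,a(x-y)\,g(x-z)\,dy\,dz.$$
Up to a linear change of variables, $\mathsf k$ is the Bessel kernel of order two in $\mathbb R^2$. Hence $(1+|y|+|z|)\mathsf k$ and $\nabla\mathsf k$ are integrable. Define
$$B(a,g)=K(a,g)+2K(a_x,g_x)+2K(a_t,g_t).$$
Both operators obey the Leibniz rule.

**Lemma 2.1.** *For smooth functions with compact support in $x$,*
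$$4K(a,g_{xx})=-ag+3K(a,g)-4K(a_{xx},g)-4K(a_x,g_x),\tag{2.5}$$
$$LB(a,g)=ag+B(La,g)+B(a,Lg)+4K(La,g_{tt})-4K(\Lambda^2a,Lg),\tag{2.6}$$
$$\int g_1g_2g_3\,dx=-\frac{d\mathcal C}{dt}+\sum_{\rm cyclic}\int Lg_1\,B(g_2,g_3)\,dx,\tag{2.7}$$
*where $\mathcal C=\sum_{\rm cyclic}\int\partial_tg_1\,B(g_2,g_3)-4\int\partial_tg_1\,K(\partial_tg_2,\partial_tg_3)$.*

*Proof.* Identity (2.5) restates the definition of $K$.

For (2.6), let subscripts indicate the argument on which an operator acts. Put $\mathsf T=\partial_{t,1}\partial_{t,2}$ and $\mathsf X=\partial_{x,1}\partial_{x,2}$. Then
$$B=K(2\mathsf T+2\mathsf X+1),\qquad LK=K(L_1+L_2+2\mathsf T-2\mathsf X-1).$$
Now use $\mathsf T^2=\Lambda_1^2\Lambda_2^2+L_1\partial_{t,2}^2-\Lambda_1^2L_2$, and note that $4\Lambda_1^2\Lambda_2^2-(2\mathsf X+1)^2$ has symbol $3+4\xi^2+4\xi\eta+4\eta^2$.

For (2.7), work in Fourier variables on $\xi_1+\xi_2+\xi_3=0$. Put $\Delta=3+2\sum\xi_i^2$ and $c_1=1-2\xi_2\xi_3$, and define $c_2,c_3$ cyclically. The integrand of $\mathcal C$ is
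$$\Delta^{-1}\Big(2\dot g_1\dot g_2\dot g_3+\sum_{\rm cyclic}c_1\dot g_1g_2g_3\Big).$$
Differentiate in $t$, using $c_2+c_3=2\langle\xi_1\rangle^2$ and $\sum c_i\langle\xi_i\rangle^2=\Delta$. ∎

## 3. Energy estimates

In this section $I\ni t_0$ is a compact interval, and all solutions are smooth and compactly supported in $x$. Let $u,u'$ solve (1.1) on $I$. Put $p=(\mathcal Du,\mathcal Du')$ and $A(t)=\|p(t)\|_{W^{6,\infty}}$. We assume
$$\sup_I\big(\|u\|_N+\|u'\|_N\big)+\|A\|_{L^2(I)}\le\delta,\tag{3.1}$$
where $\delta$ is a small constant. No constant below depends on $I$.

A *coefficient of order $k$* is a smooth function of $(p,\partial_xp,\dots,\partial_x^kp)$ that vanishes at the origin. By (1.1), applying $\partial_t$ or $\partial_x$ raises the order by at most one. If $h$ has order $k$, then $Lh$ has order $k+2$ and vanishes *quadratically*, because $L\mathcal Du=\mathcal D(F(\mathcal Du))$.

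Consider the linear equation
$$Lw=\sum_\gamma a_\gamma\,\partial^\gamma w,\tag{3.2}$$
where $\partial^\gamma w$ runs over the components of $\mathcal Dw$ and the $a_\gamma$ have order $0$. Both $u$ and $u-u'$ solve equations of this form. We treat two cases together:

- **(T)** $w=u=u'$ and $n=N$;
- **(L)** $w$ is any solution of (3.2), and $11\le n\le N-12$.

Let $P_i=\sum_{r\le i}|\partial_x^rp|$ and $W_l=\sum_{r\le l}|\partial_x^r\mathcal Dw|$. By Sobolev embedding, $P_{N-2}\lesssim\delta$. For $a_0$ of order $0$, the chain rule and the equations give the following bounds on space-time derivatives:
$$\begin{aligned}
|\partial^\beta a_0|&\lesssim P_{|\beta|}&&(|\beta|\le N-1),\\
|\partial^\beta La_0|&\lesssim\textstyle\sum_{i+j\le|\beta|+2}P_iP_j&&(|\beta|\le N-3),\\
|\partial^\nu w|&\lesssim W_{(|\nu|-2)_+}&&(|\nu|\le n+1),\\
|\partial^\nu Lw|&\lesssim\textstyle\sum_{i+l\le|\nu|}P_iW_l&&(|\nu|\le n-1).
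\end{aligned}\tag{3.3}$$

Call $(i,j,l)$ *admissible* if $i,j\le N-1$, $l\le n-1$ and $i+j+l\le n+4$. Define the finite quantities
$$\mathcal E=\sup_I\|w\|_n,\qquad \mathcal N=\sup\big(\|P_iW_l\|_{L^2L^2}+\|P_iP_jW_l\|_{L^1L^2}\big).$$
The second supremum runs over admissible indices and over all spatial translations of the individual factors.

In case (T), for admissible indices and any translations,
$$\|P_iW_l\|_{L^2}\lesssim A\|u\|_N,\qquad\|P_iP_jW_l\|_{L^2}\lesssim A^2\|u\|_N.\tag{3.4}$$
This is immediate if at most one index exceeds $5$. Otherwise, apply (2.4) with $r=N-6$ to the factors with more than five derivatives, viewed as derivatives of $\partial_x^5p$.

In both cases we therefore have
$$\|P_iW_l\|_{L^2}\lesssim\delta\|w(t)\|_n,\tag{3.5}$$
since in case (L) admissibility forces $i\le N-2$.

A product $ag$ is *good* if $a=\partial_x^ia_0$ with $a_0$ of order $0$, if $g=\partial^\gamma w$ contains at most one time derivative, and if
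$$i\le N-5,\qquad|\gamma|\le n,\qquad i+(|\gamma|-2)_+\le n.$$

**Lemma 3.1.** *If $ag$ is good and $|\mu|\le2$, then $B=B(a,g)$ satisfies*
$$\|\partial^\mu B(t)\|_{L^2}\lesssim\delta\|w(t)\|_n,\qquad\|\partial^\mu B\|_{L^2L^2}+\|LB-ag\|_{L^1L^2}\lesssim\mathcal N.$$

*Proof.* The function $\partial^\mu B$ is a sum of terms of type 1 below. By (2.6), $LB-ag$ is a sum of terms of types 2 and 3.

1. $K(\partial^\beta a_0,\partial^\nu w)$, with $|\beta|\le i+3$ and $|\beta|+(|\nu|-2)_+\le n+4$.
2. $K(\partial^\beta La_0,\partial^\nu w)$, with $|\beta|\le i+1$ and $|\beta|+(|\nu|-2)_+\le n+2$.
3. $K(\partial^\beta a_0,\partial^\nu Lw)$, with $|\beta|\le i+2$ and $|\beta|+|\nu|\le n+4$.

In each term $\partial^\nu$ contains at most four time derivatives. Identity (2.5) lowers $|\nu|$ by one or two without raising $|\beta|+|\nu|$. It may also replace $K$ by an ordinary product, in which case $|\nu|$ drops by two.

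Initially $|\nu|\le n+3$ in types 1 and 2, and $|\nu|\le n+1$ in type 3. Apply (2.5) until $|\nu|\le n+1$ and $|\nu|\le n-1$, respectively. Every term changed by this procedure has $|\beta|\le6$.

By (3.3), all terms are now bounded by integrable superpositions of translated admissible products. These products are quadratic for type 1 and cubic for types 2 and 3. Conclude with (3.5) and the definition of $\mathcal N$. ∎

**Lemma 3.2.** *Let $\mathcal P=a_1\partial_t\partial_x+a_2\partial_x^2+h_1\partial_t+h_2\partial_x$, where the $a_j$ have order $0$ and the $h_j$ have order $1$. If $Lv=\mathcal Pv+g$, then*
$$\sup_I\|v\|_0\lesssim\|v(t_0)\|_0+\|g\|_{L^1L^2}.$$

*Proof.* Define $\lambda_\pm$ near $\pm1$ by $\lambda_++\lambda_-=-a_1$ and $\lambda_+\lambda_-=-1-a_2$. Put $D_\pm=\partial_t+\lambda_\pm\partial_x$ and $r_\pm=D_\pm v$. Then
$$D_\mp r_\pm=-v+g+(\text{a combination of }r_+,r_-\text{ with coefficients of order }1).$$

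Write $\equiv$ for equality modulo two kinds of terms: time derivatives of quantities of size $O(A\|v\|_0^2)$, and terms of size $O(A^2\|v\|_0^2+\|v\|_0\|g\|_{L^2})$. We repeatedly use
$$\frac d{dt}\int\phi=\int D_\pm\phi+\int(\partial_x\lambda_\pm)\phi .$$

Let $E=\int(r_+^2+r_-^2+2v^2)\approx\|v\|_0^2$. The quadratic terms in $E'$ cancel. So $E'$ is equivalent to a sum of integrals of $hr_\pm^2$, $hr_+r_-$ and $hv^2$, with $h$ of order $1$. Since $h=-D_\mp D_\pm h+O(A^2)$, integration by parts gives
$$\int hr_\pm^2\equiv-2\int(D_\pm h)\,r_\pm v\equiv\int(D_\pm^2h)\,v^2,$$
$$\int hr_+r_-\equiv-\int v\,D_-(hr_+)\equiv\int\big(h+\tfrac12D_+D_-h\big)v^2.$$
Hence $E'\equiv\int hv^2$ for some $h$ of order $3$.

Apply (2.7) to $(h,v,v)$. We have $|\mathcal C|\lesssim A\|v\|_0^2$, $|Lh|\lesssim A^2$ and $\|B(v,v)\|_{L^1}\lesssim\|v\|_0^2$. Also
$$\|Lv\|_{H^{-1}}\lesssim A\|v\|_0+\|g\|_{L^2},\qquad\|B(h,v)\|_{H^1}\lesssim A\|v\|_0,$$
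where the last bound uses $\nabla\mathsf k\in L^1$. Thus $E'\equiv0$. Gronwall's inequality and (3.1) finish the proof. ∎

For a solution of (3.2), define
$$Q_w=\sum_\gamma B(a_\gamma,\partial^\gamma w),\qquad\tilde w=w-Q_w.$$
For a solution $u$ of (1.1) we always use $(a_\gamma)=\int_0^1F'(\theta\mathcal Du)\,d\theta$.

**Proposition 3.3.** *In both cases, $\mathcal E+\mathcal N\lesssim\|w(t_0)\|_n$. In case (L), for every interval $I'\subset I$,*
$$\|\mathcal Dw\|_{L^2(I';W^{6,\infty})}\lesssim(1+|I'|)^{1/4}\|w(t_0)\|_n.\tag{3.6}$$

*Proof.* **Step 1: $\mathcal E\lesssim\|w(t_0)\|_n+\mathcal N$.** Let $v_0=\partial_x^rw$ with $r\in\{0,n\}$. We claim that
$$Lv_0=\mathcal Pv_0+\sum ag+g_0,$$
where $\mathcal P$ is as in Lemma 3.2, the products $ag$ are good, and $\|g_0\|_{L^1L^2}\lesssim\mathcal N$.

If $r=0$, or in case (L), apply the Leibniz rule to (3.2). The terms with at least $r+1$ derivatives on $w$ form $\mathcal Pv_0$. All the others are good.

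In case (T) with $r=N$, identify $p$ with $\mathcal Du$ and write
$$\partial_x^NF(p)=F'(p)\partial_x^Np+N\partial_x(F'(p))\,\partial_x^{N-1}p+\sum_{2\le i\le N/2}c_iF''(0)(\partial_x^ip,\partial_x^{N-i}p)+g_0.$$
The remainder $g_0$ is bounded by admissible cubic products. Among the displayed terms, those with at least $N+1$ derivatives on one copy of $u$ form $\mathcal Pv_0$, and the others are good. This proves the claim.

By Lemma 3.1, $v=v_0-\sum B(a,g)$ satisfies
$$\|v-v_0\|_0\lesssim\delta\|w\|_n,\qquad\|(L-\mathcal P)v\|_{L^1L^2}\lesssim\mathcal N.$$
Lemma 3.2 completes Step 1. In case (T), (3.4) gives $\mathcal N\lesssim\delta\mathcal E$, so that case is proved.

**Step 2: bounds for $\tilde w$ and $Q_w$.** Let $r_0=\min(n-2,N-5)$. For $r\le r_0$, the function $\partial_x^r(a_\gamma\partial^\gamma w)$ is a sum of good products. Lemma 3.1 gives
$$\|\tilde w\|_{X^{r_0}}+\big\|\,\|Q_w\|_{r_0}\big\|_{L^2(I)}\lesssim\mathcal E+\mathcal N.\tag{3.7}$$
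By case (T), this holds for $u$ and for $u'$ with $r_0=N-5$ and right side $O(\delta)$.

**Step 3: $\mathcal N\lesssim\delta(\mathcal E+\mathcal N)$ in case (L).** Consider an admissible product $\partial_x^ip\,\partial_x^jp\,\partial_x^l\mathcal Dw$ with translated factors. The bound is immediate if $i,j\le6$. Otherwise $l\le n-3$, and we decompose the three factors into frequencies $2^{k_1},2^{k_2},2^k$.

The part with $k_1,k_2<k+5$ has $L^2_x$ norm at most
$$CA^2\mathcal E\sum_k2^{k[(i-6)_++(j-6)_++l-n+1]}\lesssim A^2\mathcal E,$$
because the bracket is at most $i+j+l-n-5\le-1$.

For the remaining part, assume by symmetry that $k_1\ge k_2$ and $k_1\ge k+5$. Suppose the first factor comes from $u$; the argument for $u'$ is the same. Split
$$u\otimes w=\tilde u\otimes\tilde w+Q_u\otimes w+\tilde u\otimes Q_w.$$
For the first term use (2.3) and Duhamel's formula. For the other two, put the $Q$ factor in $L^2_t$, the other factor in $L^\infty_t$, and apply Bernstein's inequality at frequency $2^k$.

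Estimate (3.7) controls $\mathcal D\tilde u$ and $\mathcal DQ_u$ in $H^{N-6}$. It controls $\mathcal D\tilde w$ and $\mathcal DQ_w$ in $H^{n-3}$. Therefore
$$\|\partial_x^ip_{k_1}\,\partial_x^l(\mathcal Dw)_k\|_{L^2L^2}\lesssim2^{k}\,2^{(i+6-N)k_1}\,\delta(\mathcal E+\mathcal N).$$
The second factor, summed over $k_2\le k_1$, is $O(2^{jk_1}\delta)$ in $L^2L^\infty$. The sum over $k\le k_1$ and $k_1$ converges, since $i+j+7-N\le n+11-N<0$.

Quadratic products are treated in the same way, omitting the second factor. This proves Step 3. Together with Step 1 it gives $\mathcal E+\mathcal N\lesssim\|w(t_0)\|_n$.

Finally, (3.6) follows from (3.7). Use (2.2) and Hölder's inequality in time for $\tilde w$, and Sobolev embedding for $Q_w$. ∎

**Lemma 3.4.** *For $t\in I$,*
$$\|Zu(t)\|_{s-1}\lesssim\|Zu(t_0)\|_{s-1}+\|u(t_0)\|_N,\tag{3.8}$$
$$\|\langle x\rangle u(t)\|_s\lesssim\langle t\rangle\|u(t)\|_N+\|Zu(t)\|_{s-1}.\tag{3.9}$$

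*Proof.* We have $[Z,L]=0$, $[Z,\partial_t]=-\partial_x$ and $[Z,\partial_x]=-\partial_t$. After eliminating $u_{tt}$, this gives
$$LZu=F'(\mathcal Du)\,\mathcal DZu+G,\qquad G=\sum_\gamma G_\gamma\,\partial^\gamma u,$$
with $G_\gamma$ of order $0$.

Let $Q=\sum B(G_\gamma,\partial^\gamma u)$. Lemma 3.1 and Proposition 3.3 in case (T) bound $\sup_I\|Q\|_{s-1}$ and $\|LQ-G\|_{L^1H^{s-1}}$ by $C\|u(t_0)\|_N$. The same bound holds for $F'(\mathcal Du)\mathcal DQ$ in $L^1H^{s-1}$. Indeed, its derivatives are bounded by superpositions of translated products $P_iP_jP_l$ with $i+j+l\le s+3$.

Thus $Zu-Q$ solves (3.2) with a source of size $O(\|u(t_0)\|_N)$ in $L^1H^{s-1}$. Proposition 3.3 holds for every initial time in $I$. Duhamel's formula with $n=s-1$ therefore gives (3.8).

For (3.9), use
$$xu_t=Zu-tu_x,\qquad x\Lambda^2u=xF(\mathcal Du)-\partial_tZu+u_x+tu_{tx},$$
and absorb the term $\|xF(\mathcal Du)\|_{H^{s-1}}\lesssim\delta\|\langle x\rangle u\|_s$. ∎

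## 4. The lower bounds

**Lemma 4.1.** *For $t>0$ and smooth real $v$ with compact support in $x$,*
$$\|\mathcal Dv\|_{W^{6,\infty}}^2\lesssim t^{-1}\|v\|_9\big(\|v\|_9+\|Zv\|_8+\|xLv\|_{H^8}\big).$$

*Proof.* Put $g=e^{-it\Lambda}(\partial_t+i\Lambda)v$. The relations $[\Lambda,x]=-\partial_x\Lambda^{-1}$ and $e^{it\Lambda}xe^{-it\Lambda}=x-it\partial_x\Lambda^{-1}$ give
$$(\partial_t+i\Lambda)Zv=ie^{it\Lambda}\Lambda(xg)+xLv.$$
Hence $\|xg\|_{H^9}\lesssim\|Zv\|_8+\|xLv\|_{H^8}$. By (2.1) and the inequality $\|h\|_{L^1}^2\lesssim\|h\|_{L^2}\|xh\|_{L^2}$,
$$\|\mathcal Dv\|_{W^{6,\infty}}\lesssim t^{-1/2}\sum_k2^{17k/2}\|g_k\|_{L^1}\lesssim t^{-1/2}\|g\|_{H^9}^{1/2}\big(\|g\|_{H^9}+\|xg\|_{H^9}\big)^{1/2}.\qquad∎$$

**Lemma 4.2.** *Assume (3.1), and put $A_u=\|\mathcal Du\|_{W^{6,\infty}}$. At each time,*
$$\|\tilde u-\tilde u'\|_9\lesssim\|u-u'\|_s,\qquad\|Z\tilde u\|_8\lesssim\|Zu\|_{s-1}+\|u\|_N,$$
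$$\|xL\tilde u\|_{H^8}\lesssim A_u^2\|\langle x\rangle u\|_s,\qquad\|\mathcal DQ_u\|_{W^{6,\infty}}\lesssim A_u\|u\|_N.$$

*Proof.* Each argument of $K$ in $Q_u$ involves at most three derivatives of $u$. So the first bound needs $13\le s+1$ derivatives of $u-u'$ in $L^2$, and the second needs $12\le s$ derivatives of $Zu$. Repeated time derivatives are eliminated using the equations. Commuting $Z$ with $K$ adds only terms with the integrable kernels $y\mathsf k$ and $z\mathsf k$, because
$$Z[a(t,x-y)]=(Za)(t,x-y)+y\,a_t(t,x-y).$$

For the third bound take $u'=u$. By (2.6) and (3.3), $\partial_x^rL\tilde u$ with $r\le8$ is bounded by superpositions of translated products $P_iP_jP_l$, with $i+j+l\le12$ and $\max(i,j,l)\le11$. Put the weight and the $L^2$ norm on the factor with the largest index. The other two indices are at most $6$.

In the last bound, at most ten derivatives fall on two coefficients of order $0$. One of the two factors is therefore $O(A_u)$, and the other is $O(\|u\|_N)$. ∎

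The next proposition allows an arbitrary initial time. This will be needed in Section 5.

**Proposition 4.3.** *Let $\omega_0\ge\omega_1\ge\dots\ge0$, and put*
$$M_j=\sum_{i\le j}2^{i/2}\omega_i,\qquad\zeta_j=\sum_{i\le j}2^i\omega_i.$$
*Let $J\ge1$ and $t_0\in[0,4^J]$. Let $(u^i)_{i\ge0}$ be an eventually constant sequence of solutions with $C_c^\infty$ data at time $t_0$. Suppose that at that time*
$$\|u^i\|_N\le\omega_0,\qquad\|u^k-u^i\|_s\le\omega_{i+1}\quad(k>i),\qquad\|Zu^i\|_{s-1}\le\zeta_i.\tag{4.1}$$
*If $\sum_{j\le J}M_j^2$ is sufficiently small, then every $u^i$ exists on $[0,4^J]$ and satisfies (1.2). Moreover, (4.1) holds throughout $[0,4^J]$ up to a constant factor.*

*Proof.* Suppose (3.1) holds for every pair of these solutions on an interval $I$ with $t_0\in I\subset[0,4^J]$. By Proposition 3.3 and (3.8), the bounds (4.1) hold on $I$ up to a constant factor.

Put $A_i=\|\mathcal Du^i\|_{W^{6,\infty}}$, $u^{-1}=0$ and $d^i=\tilde u^i-\tilde u^{i-1}$. For $t\ge1$, Lemmas 4.1 and 4.2 and (3.9) give
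$$\|\mathcal Dd^i\|_{W^{6,\infty}}\lesssim t^{-1/2}(\omega_i\zeta_i)^{1/2}+(\omega_0\omega_i)^{1/2}(A_i+A_{i-1}).$$
We also have
$$\sum_{i\le j}(\omega_0\omega_i)^{1/2}\le\sum_{i\le j}(\omega_i\zeta_i)^{1/2}\le\sum_{i\le j}\big(2^{i/2}\omega_i+2^{-i/2}\zeta_i\big)\lesssim M_j.$$

Given $k\ge0$ and $j\ge1$, let $k'=\min(k,j-1)$ and write
$$u^k=\sum_{i\le k'}d^i+Q_{u^{k'}}+(u^k-u^{k'}).$$
For $t\ge1$ we obtain
$$A_k\lesssim t^{-1/2}M_j+\sum_{i<j}(\omega_0\omega_i)^{1/2}(A_i+A_{i-1})+\omega_0A_{k'}+\|\mathcal D(u^k-u^{k'})\|_{W^{6,\infty}}.\tag{4.2}$$

Take the $L^2$ norm over $I\cap[4^{j-1},4^j]$. By (3.6), the last term contributes $O(2^{j/2}\omega_j)$. The total is thus $O(M_j)$. On $I\cap[0,1]$ we simply use $A_k\lesssim\omega_0$. Hence
$$\sup_I\|u^k\|_N+\|A_k\|_{L^2(I)}\lesssim\Big(\sum_{j\le J}M_j^2\Big)^{1/2}.$$
When the sum is small, this improves (3.1) by a factor of two. The family is finite, so a continuity argument and the local theory give $I=[0,4^J]$.

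It remains to prove the decay estimate in (1.2). It is clear for $t<1$. For $t\ge1$, use (4.2) with $2^j\le1+t<2^{j+1}$, so that $j\le2J$. For $i\le2J$ we have $\omega_i\le\omega_{\lfloor i/2\rfloor}\lesssim2^{-i/4}M_J$. By Sobolev embedding, the last term of (4.2) is $O(\omega_j)$. Therefore
$$\max_kA_k\lesssim2^{-j/2}M_j+M_J\max_kA_k,$$
and the second term can be absorbed. ∎

**Proof of Theorem 1.** First let $f\in C_c^\infty$. Choose $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $u^i$ have data $\psi(2^{-i}x)f$ at $t=0$. The data of $Zu^i$ are $(xu^i_t,\;u^i_x+xu^i_{tt})$. By the equation,
$$\|Zu^i(0)\|_{s-1}\lesssim\|\langle x\rangle u^i(0)\|_s\lesssim\sum_{l\le i}2^l\omega_l(f).$$
So (4.1) holds with $\omega_i=C\omega_i(f)$, and Proposition 4.3 applies.

For general $f$, approximate it in $\mathcal H^N$ by $C_c^\infty$ data. The statement involves only finitely many of the continuous seminorms $\omega_i$. The uniform bound in (1.2) and the local theory allow us to pass to the limit on successive unit intervals. ∎

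**Proof of Theorem 2(a).** If $\alpha<\frac12$, then $M_j\lesssim\varepsilon2^{j(1/2-\alpha)}$. Theorem 1 applies as long as $\varepsilon^22^{J(1-2\alpha)}$ is small.

If $\alpha=\frac12$, then $M_j\le\varepsilon(j+1)^{1-1/q}$. Theorem 1 applies as long as $\varepsilon^2J^{3-2/q}$ is small.

Taking the largest such $J$ gives the lifespan bounds. The decay bounds follow from (1.2). ∎

## 5. Blow-up

Throughout this section $F=u_t^2u_x$.

**Proposition 5.1.** *Let $0\le J_0\le J$ be integers with $J\ge1$, and put $n=J-J_0+1$. There are data $f\in C_c^\infty$ such that*
$$2^{i/2}\omega_i(f)\le Cn^{-3/2}\,2^{-\operatorname{dist}(i,[J_0,J])/2}\quad(i\ge0),\qquad T_*(f)\le4^Je^{Cn}.$$
*The constant $C$ depends only on $s$ and $N$.*

**Proof of Theorem 2(b), assuming Proposition 5.1.** For $\alpha<\frac12$, take $J_0=J$. Then
$$\|f\|_{\alpha,q}\le C2^{-J(1/2-\alpha)},\qquad T_*(f)\lesssim4^J.$$
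For $\alpha=\frac12$, take $J_0=0$. Then
$$\|f\|_{1/2,q}\le CJ^{1/q-3/2},\qquad\log T_*(f)\lesssim J.$$
In each case choose the least $J$ for which the bound on $\|f\|_{\alpha,q}$ is at most $\varepsilon$. ∎

We now prove the proposition. We will choose constants in the following order: a large integer $k_*$, a large number $\kappa$, and a small $c_1\in(0,\frac12)$. Put
$$R=2^J,\qquad\eta=\frac{c_1}n,\qquad m=\frac{\sqrt\eta}n,\qquad\Gamma=\frac{2^n}\eta,\qquad t_0=R^2\Gamma^\kappa.$$
Note that $\Gamma\ge2$ and $\eta,m\ge\Gamma^{-1}$. In factors $\Gamma^C$, the exponent may depend on $k_*$, but never on $\kappa,c_1,J_0$ or $J$.

Let
$$\sigma(t)=1-\eta\log(t/t_0),\qquad\mu(t)=R^2\sigma/t,$$
and define $t_1$ by $\sigma(t_1)=1/R$. On $[t_0,t_1]$ we have $R^{-1}\le\sigma\le1$ and $\mu\le\Gamma^{-\kappa}\sigma$.

### Step 1. The leading profile

Use the coordinates $(t,y)$ with $y=x/t$. Let $\varphi=\sqrt{t^2-x^2}$ and $S=t\partial_t+x\partial_x$. Then
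$$Sy=0,\qquad S\sigma=-\eta,\qquad Z\varphi=0,$$
$$\partial_x=t^{-1}\partial_y,\qquad\partial_t=t^{-1}(S-y\partial_y),\qquad Z=yS+(1-y^2)\partial_y.$$
With $\Box=\partial_t^2-\partial_x^2$, for $h\in\mathbb Z$ we have
$$L(ae^{ih\varphi})=e^{ih\varphi}\Big[(1-h^2)a+\frac{ih}\varphi(2S+1)a+\Box a\Big].\tag{5.1}$$

Choose a smooth $\chi$ with $0\le\chi\le1$, supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. We require $|\chi^{(j)}|\lesssim_{j,\vartheta}(1-\chi)^{1-\vartheta}$ for $j\ge1$ and $0<\vartheta<1$. The usual cutoff built from $e^{-1/z}$ has this property. Define
$$\chi_l(y)=\chi\big(2^l(y+\tfrac12)\big),\qquad G=\frac1n\sum_{l=J_0}^J\chi_l,\qquad D=1-G^2+\sigma G^2.$$
The support $Y$ of $G$ lies in $[-\frac34,-\frac14]$ and has length at most $\Gamma/R$.

By concavity, $|G^{(j)}|\lesssim R^j(1-G)^{1-\vartheta}$ for $j\ge1$. Also $D\ge\max(\sigma,1-G)$ and $SD=-\eta G^2$. Hence, for every real $\lambda$ and every $\vartheta>0$,
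$$|S^i\partial_y^jD^\lambda|\lesssim D^\lambda\sigma^{-i-\vartheta}R^j.\tag{5.2}$$

Put
$$\gamma(y)=\frac{3\varphi\,\varphi_t^2\varphi_x}{t}=\frac{-3y}{1-y^2},\qquad b=\Big(\frac\eta{\gamma D}\Big)^{1/2}G,\qquad U_0=2t^{-1/2}b\cos\varphi.$$
On $Y$ we have $\gamma\approx1$, and
$$2Sb=\gamma b^3,\qquad\gamma b^2=-\frac{SD}D,\qquad b\lesssim(\eta/\sigma)^{1/2}.\tag{5.3}$$

### Step 2. An approximate solution

Let $\mathcal A_k$ be the class of amplitudes on $[t_0,t_1]$, supported in $y\in Y$, such that for all $i,j\ge0$ and $\vartheta>0$,
$$|S^i\partial_y^ja|\le\Gamma^{C(i,j,\vartheta)}(t\sigma)^{-1/2}\mu^k\sigma^{-i-\vartheta}R^j.$$
By (5.2), $t^{-1/2}b\in\mathcal A_0$. Since $R\sigma\ge1$,
$$\begin{gathered}
\partial_{t,x}\mathcal A_k\subset(R/t)\mathcal A_k\subset\mathcal A_{k+1},\qquad\Box\mathcal A_k\subset(t\sigma)^{-1}\mathcal A_{k+1},\\
\varphi^{-1}(2S+1)\mathcal A_k\subset(t\sigma)^{-1}\mathcal A_k\subset\mathcal A_{k+1},\qquad\mathcal A_i\mathcal A_j\mathcal A_k\subset(t\sigma)^{-1}\mathcal A_{i+j+k}.
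\end{gathered}\tag{5.4}$$

Let $\mathcal T_k$ consist of the finite sums $\sum_ha_he^{ih\varphi}$ with $a_h\in\mathcal A_k$ and $a_{-h}=\overline{a_h}$. The derivatives $\partial_t,\partial_x$ preserve $\mathcal T_k$, and modulo $\mathcal T_{k+1}$ they act only on the phase. Also $Z\mathcal T_k\subset R\,\mathcal T_k$. Write $\mathcal R(U)=LU-U_t^2U_x$.

**Claim.** *For every $k\ge0$ there is $U\in U_0+\mathcal T_1$ with $\mathcal R(U)\in(t\sigma)^{-1}\mathcal T_k$.*

For $k=0$ take $U=U_0$. Suppose the claim holds for $k$, and write $\mathcal R(U)=\sum r_he^{ih\varphi}$.

We first arrange that $r_{\pm1}\in(t\sigma)^{-1}\mathcal A_{k+1}$. If $k=0$, this already holds: modulo that class,
$$r_1=\frac i{\varphi\sqrt t}\,(2Sb-\gamma b^3)=0.$$

Let $k\ge1$, and suppose $t^{-1/2}c\in\mathcal A_k$. Adding $2\operatorname{Re}(t^{-1/2}ce^{i\varphi})$ to $U$ keeps the residual in $(t\sigma)^{-1}\mathcal T_k$. By (5.1) and (5.4), it changes $r_1$ by
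$$\frac i{\varphi\sqrt t}\big(2Sc-\gamma b^2(2c+\bar c)\big)\qquad\text{modulo }(t\sigma)^{-1}\mathcal A_{k+1}.$$
We therefore solve $2Sc-\gamma b^2(2c+\bar c)=g$, where $g=i\varphi\sqrt t\,r_1$, with $c=0$ at $t=t_1$. By (5.3), this equation reads
$$2S(D^{3/2}\operatorname{Re}c)=D^{3/2}\operatorname{Re}g,\qquad2S(D^{1/2}\operatorname{Im}c)=D^{1/2}\operatorname{Im}g.$$

For $\sigma'\le\sigma$ we have $D(\sigma')\le D(\sigma)$ and $\mu(\sigma')\le\mu(\sigma)\sigma'/\sigma$. Integrating and using (5.2), we get for small $\vartheta$
$$|\partial_y^jc|\le\Gamma^CR^j(\mu/\sigma)^k\int_0^\sigma(\sigma')^{k-3/2-\vartheta}\,d\sigma'\le\Gamma^CR^j\mu^k\sigma^{-1/2-\vartheta}.$$
The integral converges because $k\ge1$. The equation for $c$ then gives the bounds on its $S$ derivatives. So indeed $t^{-1/2}c\in\mathcal A_k$.

Next, with the updated $r_h$, add
$$\sum_{h\ne\pm1}(h^2-1)^{-1}r_he^{ih\varphi}\in\mathcal T_{k+1}$$
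to $U$. By (5.1) and (5.4), the new residual lies in $(t\sigma)^{-1}\mathcal T_{k+1}$. This proves the claim.

Fix $U$ given by the claim with $k=k_*$. Put $\mathcal R=\mathcal R(U)$ and $\rho(t)=R^{-1/2}(R^2/t)^{k_*}$. Taking $\vartheta=\frac12$, the terms in $\mathcal T_1$ are bounded by $\Gamma^{C-\kappa}(t\sigma)^{-1/2}$. The spatial support has length at most $\Gamma t/R$. So, for large $\kappa$,
$$\|\partial U\|_{W^{N,\infty}}^2\le\frac{C_0\eta}{t\sigma},\qquad\|Z\partial U\|_{W^{N,\infty}}\le\Gamma^CR\,t^{-1/2}\sigma^{-1},\tag{5.5}$$
$$\|\mathcal R\|_{H^N}+R^{-1}\|Z\mathcal R\|_{H^N}\le\Gamma^Ct^{-1}\rho(t)\,\sigma^{k_*-2}.\tag{5.6}$$
Here $C_0$ depends only on $N$, and in particular not on $k_*$.

### Step 3. The exact solution on $[t_0,t_1]$

Let $u$ be the solution with the same Cauchy data as $U$ at time $t_1$. Put
$$e=u-U,\qquad a(t)=\|\partial e\|_{W^{N-1,\infty}},\qquad\lambda(t)=\frac\eta{t\sigma}+a(t)^2.$$
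By (5.5) and (2.4), with $C_1$ depending only on $N$,
$$\|Le\|_{H^N}\le C_1\lambda\|e\|_N+\|\mathcal R\|_{H^N},\tag{5.7}$$
$$\|LZe\|_{H^{N-1}}\le C_1\lambda\|Ze\|_{N-1}+\Gamma^CR\sigma^{-1/2}\lambda\|e\|_N+\|Z\mathcal R\|_{H^N}.\tag{5.8}$$
In this step we use the equivalent norms $\|\cdot\|_r$ that the free flow conserves. Fix $k_*\ge C_1+2$.

We solve backward from $t_1$ under the bootstrap assumption $\int_t^{t_1}a^2\le1$. Then $\int_t^{t'}\lambda\le1+\log(\sigma/\sigma')$, where $\sigma'=\sigma(t')$. Since $\rho$ is decreasing, the energy inequality, (5.6) and (5.7) give
$$\|e(t)\|_N\le\Gamma^C\rho(t)\int_0^\sigma(\sigma/\sigma')^{C_1}(\sigma')^{k_*-2}\,d\sigma'\le\Gamma^C\rho(t)\,\sigma^{k_*-1}.\tag{5.9}$$

It follows that $\int_t^{t_1}\|Le\|_{H^N}\le\Gamma^C\rho(t)$. By (2.2),
$$\int_t^{\min(2t,t_1)}a^2\le\Gamma^Ct^{1/2}\rho(t)^2=\Gamma^C(R^2/t)^{2k_*-1/2}.$$
Summing over dyadic intervals gives $\int_t^{t_1}a^2\le\Gamma^{C-\kappa}\le\frac12$ for $t\ge t_0$. This closes the bootstrap, so $u$ exists on $[t_0,t_1]$.

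The data of $Ze$ at time $t_1$ are $(0,-x\mathcal R)$. By (5.6), their norm is at most $\Gamma^C\rho(t_1)\sigma(t_1)^{k_*-2}$. Apply the same Gronwall argument to (5.8), using (5.6), (5.9) and $k_*\ge C_1+2$. This gives $\|Ze(t_0)\|_{N-1}\le\Gamma^CR\rho(t_0)$.

Since $U-U_0\in\mathcal T_1$, we conclude that at $t=t_0$, for large $\kappa$,
$$\|u-U_0\|_N+R^{-1}\|Z(u-U_0)\|_{N-1}\le\Gamma^{C-\kappa}R^{-1/2}\le mR^{-1/2}.\tag{5.10}$$

### Step 4. Blow-up after $t_1$

Let $\Pi(t)=\int u_tu_x\,dx$. At $t_1$ we have $\sigma=1/R$, so
$$\Pi(t_1)=\int4t_1^{-1}b^2\varphi_t\varphi_x\sin^2\varphi\,dx+O(\Gamma^{C-\kappa}).$$
The integrand is nonnegative. Where $|y+\frac12|\le1/(8R)$, we have $G=1$, $b^2\approx\eta R$ and $\varphi_t,\varphi_x\approx1$. This region is an $x$-interval of length $t_1/(4R)\gg1$. Hence $\Pi(t_1)\gtrsim\eta$ for large $\kappa$. We now fix $\kappa$.

For $t\ge t_1$, as long as the solution exists, it is supported in $|x|\le t$. Yordanov's identity and the Cauchy–Schwarz inequality give
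$$\Pi'=\int u_t^2u_x^2\,dx\ge\frac{\Pi^2}{2t}.$$
The solution therefore ceases to exist no later than
$$t_1e^{2/\Pi(t_1)}\le4^J\Gamma^\kappa e^{C/\eta}.$$
Once $c_1$ is fixed, this is at most $4^Je^{C'n}$.

### Step 5. Back to time zero

Write
$$U_0=\sum_{l=J_0}^Jv_l,\qquad v_l=2m(\gamma tD)^{-1/2}\chi_l\cos\varphi.$$
At $t=t_0$ we have $D\equiv1$, $SD=-\eta G^2$ and $R^2\le t_0$. The function $v_l$ has size $O(mt_0^{-1/2})$ on an interval of length $O(2^{-l}t_0)$. Direct differentiation and (5.1) give, at that time,
$$\|v_l\|_N+\|xLv_l\|_{H^N}\lesssim m2^{-l/2},\qquad\|Zv_l\|_{N-1}\lesssim m2^{l/2}.\tag{5.11}$$
The constants here depend only on $N$.

Define a sequence of solutions as follows.

- For $i<J_0$, let $u^i=0$.
- For $J_0\le i\le J$, let $u^i$ have the same Cauchy data at $t_0$ as $V=\sum_{l\le i}v_l$.
- For $i>J$, let $u^i=u$.

In the middle range, the data of $Zu^i$ and $ZV$ differ by $(0,\;x(V_t^2V_x-LV))$. Since $\|\partial V\|_{W^{N,\infty}}^2\lesssim\eta/t_0$, this difference is $O(m2^{-J_0/2})$ in $\mathcal H^{N-1}$. By (5.10) and (5.11), hypothesis (4.1) holds with
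$$\omega_i=Cm\,2^{-\max(i,J_0)/2}\quad(i\le J+1),\qquad\omega_i=0\quad(i>J+1).$$

For this sequence, $M_j\lesssim m2^{(j-J_0)/2}$ when $j<J_0$, and $M_j\lesssim\sqrt\eta$ for all $j$. Let $J'$ be the least integer with $4^{J'}\ge t_0$. Then
$$\sum_{j\le J'}M_j^2\lesssim\eta\,(n+\kappa\log\Gamma)\lesssim\kappa\,c_1\log(1/c_1).$$
Fix $c_1$ so small that Proposition 4.3 applies. Then $u$ extends back to $t=0$, where it has data $f\in C_c^\infty$. By uniqueness and Step 4, $T_*(f)\le4^Je^{Cn}$.

Finally, Proposition 4.3 gives $\omega_0(f)\lesssim\omega_0$. Together with (3.9) at $t=0$, it gives for $i\ge1$
$$\omega_i(f)\lesssim\|(u-u^i)(0)\|_s+2^{-i}\|\langle x\rangle u^i(0)\|_s\lesssim\omega_{i+1}+2^{-i}\zeta_i\lesssim m\,2^{-i/2}\,2^{-\operatorname{dist}(i,[J_0,J])/2}.$$
Since $m\le n^{-3/2}$, this proves Proposition 5.1. ∎
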